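\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Fermi Surface Rotation and Commensurate Magnetism in the Normal State of High ${\rm T_c}$ Superconductors: Exact Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when quasiparticles with a Luttinger Fermi surface and a nearest neighbor antiferromagnetic exchange have their strongest spin enhancement at ${\bf Q}=(\pi,\pi)$. We derive an exact representation of the static Lindhard function of the $t$--$t'$ band, and from it a sharp criterion within the random phase approximation. For every $0<t'<t/2$ and every hole concentration up to $0.4$, the Stoner factor has its absolute maximum at ${\bf Q}$ if the Fermi surface is rotated (hole-like), and a local minimum there if it is electron-like. In the rotated case we also obtain a lower bound on the stiffness of the commensurate peak which is independent of $t'$ and of the filling.
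\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The wave vector of the low energy spin fluctuations differs from one family of metallic cuprates to another. An early explanation, developed in Ref.~\cite{SZLL} and reviewed by Si \cite{Si}, combines the shape of the Fermi surface with a superexchange interaction between renormalized quasiparticles. Calculations in the random phase approximation (RPA) gave incommensurate peaks for the diamond-like Fermi surface assigned to LaSrCuO, and a commensurate peak for the rotated Fermi surface of YBaCuO. On this basis Si predicted commensurate fluctuations in the other cuprates with rotated Fermi surfaces.

This prediction was drawn from numerical examples, and it raises three questions. 1) A rotated Fermi surface also has Kohn anomalies near ${\bf Q}=(\pi,\pi)$, and the bare susceptibility often peaks on them. Does the exchange always overcome these peaks? 2) If it does, by what margin? 3) At which filling does commensurability end?

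We answer these questions for the band
\begin{equation}
\epsilon_{\bf k}=-2t(\cos k_x+\cos k_y)+4t'\cos k_x\cos k_y ,\qquad 0<t'<t/2 .
\label{band}
\end{equation}
Its Fermi surface is rotated, that is, closed around $(\pi,\pi)$, when the chemical potential $\mu$ exceeds the van Hove energy $-4t'$. Let $\chi_0({\bf q})$ be the static Lindhard function per spin at $T=0$, and write the exchange as
\begin{equation}
J({\bf q})=2Jj({\bf q}),\qquad j({\bf q})=-\tfrac12(\cos q_x+\cos q_y),\qquad J>0 .
\label{jq}
\end{equation}
Our central result is that {\it for $-4t'<\mu\le0$, and all ${\bf q}$ with $j({\bf q})>0$,}
\begin{equation}
j({\bf q})\,\chi_0({\bf q})\;\le\;\chi_0({\bf Q})-\frac{1-\sqrt{j({\bf q})}}{4t}\,.
\label{main}
\end{equation}
This range of $\mu$ includes every hole doped rotated Fermi surface. The Stoner factor $J({\bf q})\chi_0({\bf q})$ therefore has its unique absolute maximum at ${\bf Q}$. Conversely, {\it for $\mu<-4t'$ and hole concentration $x\le0.4$, the Stoner factor has a strict local minimum at ${\bf Q}$.} Equation (\ref{main}) follows from an exact representation of $\chi_0$, Eq.~(\ref{exact}), in which all Kohn anomalies appear with one sign.

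Section~\ref{sec:data} recalls the relevant data. The representation of $\chi_0$ is derived in Sec.~\ref{sec:forma}, and Sec.~\ref{sec:theory} applies it to the wave vector dependence, to low temperatures and to nuclear relaxation. Section~\ref{sec:discu} discusses the scope of the results, and Sec.~\ref{sec:conclu} concludes.

The role of fermiology was also stressed by Littlewood {\it et al.} \cite{Littlewood} and Tanamoto {\it et al.} \cite{Tanamoto}. The location and the square root form of the two-dimensional Kohn anomalies are well known \cite{Stern,Schulz,Benard,Holder}. The closest earlier work is that of Onufrieva, Pfeuty and Kiselev \cite{Onufrieva}. From a saddle point expansion and numerical results at $t'=0.3t$, they associated the change from commensurate to incommensurate behavior with the van Hove filling, and they described a plateau of $\chi_0$ around ${\bf Q}$. Farther from that filling, $\chi_0$ itself need not peak at ${\bf Q}$. Norman \cite{Norman} found a minimum there for some hole-like bands. Markiewicz, Lorenzana and Seibold \cite{Markiewicz} found incommensurate maxima at half filling for $t'>0.23t$, and spiral phases are widespread in the Hartree--Fock phase diagram of the Hubbard model \cite{Igoshev}. To our knowledge, neither Eq.~(\ref{exact}) nor a proof of commensurability valid over the whole zone and for all $t'<t/2$ has been given before. The residue method that we use is due to Leray and Griffiths \cite{Leray}.

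\section{Magnetic Data and Fermi Surfaces}
\label{sec:data}

In superconducting LaSrCuO, neutron scattering shows four peaks displaced from ${\bf Q}$, and the displacement grows with doping in the underdoped regime \cite{Cheong,Yamada}. The early measurements on YBaCuO showed a broad response centered at ${\bf Q}$ \cite{Tranquada}, although incommensurate structure was later resolved at low temperature \cite{Mook}. Underdoped ${\rm HgBa_2CuO_{4+\delta}}$ has a commensurate low energy response \cite{Chan}. The last two families have rotated Fermi surfaces. In LaSrCuO, photoemission finds a change from a hole-like to an electron-like surface near $x=0.2$ \cite{Yoshida}.

Nuclear relaxation gives complementary information, through
\begin{equation}
\frac1{T_1T}\propto\int d^2q\,F({\bf q})\lim_{\omega\to0}\frac{\chi''({\bf q},\omega)}{\omega}.
\label{t1}
\end{equation}
The copper form factor $F$ is nonzero at ${\bf Q}$. The oxygen form factor, averaged over the two planar sites, is proportional to $1-j({\bf q})$ \cite{Shastry,MMP}. The small oxygen rate is easily understood if the enhancement is centered exactly at ${\bf Q}$, and is a difficulty otherwise \cite{Si,Zha}.

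\section{Exact Description of the Quasiparticle Susceptibility}
\label{sec:forma}

\subsection{Renormalized Band and Lindhard Function}

As in Ref.~\cite{Si}, we regard the hoppings as renormalized quantities and take
\begin{equation}
\chi({\bf q},\omega)=\frac{\chi_0({\bf q},\omega)}{1-J({\bf q})\chi_0({\bf q},\omega)},\qquad
\chi_0({\bf q})=\int\frac{d^2k}{(2\pi)^2}\,
\frac{f(\epsilon_{\bf k})-f(\epsilon_{\bf k+q})}{\epsilon_{\bf k+q}-\epsilon_{\bf k}} .
\label{rpa}
\end{equation}
No further approximation is made. The coupling at which $\max_{\bf q}J({\bf q})\chi_0({\bf q})$ reaches one is called $J_c$.

In this section $T=0$ and the Fermi surface is rotated. We measure ${\bf k}=(k_1,k_2)$ from $(\pi,\pi)$, put ${\bf q}={\bf Q}+\boldsymbol\eta$, and define
\begin{equation}
a=\frac{t}{2t'}>1,\quad m=a^2+\frac{\mu}{4t'},\quad
\xi_i=\cos k_i,\quad c_i=\cos\frac{\eta_i}2,\quad s_i=\sin\frac{\eta_i}2 .
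\end{equation}
We consider $j=c_1^2c_2^2-s_1^2s_2^2>0$, which is the diamond $|\eta_1|+|\eta_2|<\pi$. Up to a constant and in units of $4t'$, the energies at ${\bf k}$ and ${\bf k+q}$ are
\begin{equation}
E=(a+\xi_1)(a+\xi_2),\qquad
E'=[a-\cos(k_1+\eta_1)][a-\cos(k_2+\eta_2)] .
\end{equation}
We write $D=E-E'$. The hole pocket is ${\cal K}=\{E>m\}$, with $a^2-1<m<(a+1)^2$. The reflection ${\bf k}\to-{\bf k}-{\bf q}$ exchanges $E$ and $E'$, so
\begin{equation}
\chi_0=\frac{L}{8\pi^2t'},\qquad
L(\boldsymbol\eta)=\int_{E'<m<E}\frac{d^2k}{D}
=\lim_{\varepsilon\to0}{\rm Re}\int_{\cal K}\frac{d^2k}{D-i\varepsilon}.
\label{L}
\end{equation}

The Fermi surface $\partial{\cal K}$ has positive curvature. This is evident where $\xi_1=1$ or $\xi_2=1$. Elsewhere the curvature has the sign of $g(\xi_1)+g(\xi_2)$, where $g(\xi)=(1+a\xi)/(1-\xi^2)$ is increasing. The sum equals $1$ on the curve $E=a^2-1$, and is therefore larger on $E=m$.

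We call the solutions of $E=E'=m$ hot spots. Since ${\bf q}\ne0$ and the curvature is positive, a real hot spot is either a transverse crossing of the two Fermi surfaces or an external tangency. A tangency is a fixed point of the reflection above. Near it there are coordinates $(v,D)$ with $d^2k=dv\,dD$ and
\begin{equation}
\tfrac12(E+E')=m_c-\gamma v^2+O(vD,D^2,v^3),\qquad\gamma>0,
\label{tangent}
\end{equation}
where $m_c$ is the value of $m$ at which the surfaces touch. In both cases the integral of $D^{-5/4}$ over $E'<m<E$ stays bounded as the parameters vary locally. Hence $L$ is continuous in $a$, $m$ and $\boldsymbol\eta$.

\subsection{The Fermi Sea at Imaginary Momenta}

We will exchange the singular integral (\ref{L}) for a regular one. With real $\kappa_i$, let $R$ be the union of three regions:
\begin{equation}
\begin{array}{lll}
R_0:& {\bf k}=(\pi+i\kappa_1,\ \pi+i\kappa_2),& E<m,\\
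R_1:& {\bf k}=(i\kappa_1,\ \pi+i\kappa_2),& E>m,\\
R_2:& {\bf k}=(\pi+i\kappa_1,\ i\kappa_2),& E>m .
\end{array}
\end{equation}
We define
\begin{equation}
W(\boldsymbol\eta)=\Big(\int_{R_1}+\int_{R_2}-\int_{R_0}\Big)\frac{d^2\kappa}{D}.
\label{W}
\end{equation}
This is real, because $\boldsymbol\kappa\to-\boldsymbol\kappa$ conjugates $D$. At $\boldsymbol\eta=0$ the denominator is $D_0=2a(\xi_1+\xi_2)$. It is negative on $R_0$. On $R_1$ and $R_2$ we have $D_0/2=E-a^2-\xi_1\xi_2\ge m-a^2+1>0$. Thus $W(0)=\int_R d^2\kappa/|D_0|>0$.

To see how $R$ is related to ${\cal K}$, regard $z_i=e^{ik_i}$ as coordinates on a product of two Riemann spheres. The complex Fermi curve ${\cal C}=\{E=m\}$ is a double cover of the $z_1$ sphere. It is branched at
\[
\xi_1=\frac m{a+1}-a\in(-1,1)\qquad{\rm and}\qquad\xi_1=\frac m{a-1}-a>1 .
\]
These give four distinct values of $z_1$, so ${\cal C}$ is a smooth torus.

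The oval $\partial{\cal K}$ lies over the arc of the unit circle that joins the first pair of branch points through $z_1=1$. The second pair is joined by a real segment passing through $z_1=0,-1,\infty$. Over each point of this segment, $R$ consists of the real $z_2$ interval that contains $-1$ and ends at the two points of ${\cal C}$. The interval shrinks to a point at both ends of the segment. So the closure of $R$ is a disk, and $\partial R$ is a second oval of ${\cal C}$. The arc and the segment are disjoint, and the two ovals cut ${\cal C}$ into two cylinders.

\subsection{A Bound on the Energy Denominator}

We now show that
\begin{equation}
|D|\ge j\,|D_0|\qquad{\rm everywhere\ on\ }R .
\label{bound}
\end{equation}

Consider first $R_0$, and let $y_i=\cosh\kappa_i$. Write the factors of $E$ and $E'$ as $H_i-G_i$ and $H_i+G_i$. Then $D=-2(G_1H_2+G_2H_1)$ and, dropping the index,
\[
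G=c^2y-ics\sinh\kappa,\qquad H=a-s^2y-ics\sinh\kappa .
\]
It follows that $|G|=c\sqrt{y^2-s^2}\ge c^2y$ and ${\rm Re}(H\bar G)=c^2(ay-s^2)$. The identity
$(ay-s^2)^2=(a^2-s^2)(y^2-s^2)+s^2(a-y)^2$ gives
\[
|G|\,{\rm Re}(H/G)\ge c\sqrt{a^2-s^2}\ge ac^2 .
\]
Therefore
\[
|D|\ge2|G_1G_2|\,{\rm Re}\Big(\frac{H_1}{G_1}+\frac{H_2}{G_2}\Big)
\ge2ac_1^2c_2^2(y_1+y_2)\ge j|D_0| .
\]

For $R_1$ (and by symmetry $R_2$) we rotate the axes. Put $\alpha_\pm=(\eta_1\pm\eta_2)/2$ and
\[
f_\pm=\cos\frac{k_1\pm k_2}2=\mp i\sinh\frac{\kappa_1\pm\kappa_2}2,\qquad
f'_\pm=\cos\Big(\frac{k_1\pm k_2}2+\alpha_\pm\Big).
\]
In these variables $j=\cos\alpha_+\cos\alpha_-$, $D_0=4af_+f_-$, and
\[
E=a^2-1+2af_+f_-+f_+^2+f_-^2,\qquad
E'=a^2-1-2af'_+f'_-+f_+'^2+f_-'^2 .
\]
The numbers $\tau=1/(f_+f_-)$ and $\lambda=-f_+/f_-$ are positive. Exchanging the labels $\pm$ if necessary, we take $\lambda\ge1$. The condition $E>a^2-1$ reads
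\begin{equation}
\lambda+1/\lambda<2a .
\label{lambda}
\end{equation}
Let $Y_1=\sqrt\lambda\,f'_+/f_+$ and $Y_2=f'_-/(\sqrt\lambda\,f_-)$, and write $Y_i=p_i+i\nu_i$. Then
\[
p_1=\sqrt\lambda\cos\alpha_+,\quad p_2=\frac{\cos\alpha_-}{\sqrt\lambda},\quad
\nu_1^2=(\tau+\lambda)\sin^2\alpha_+,\quad\nu_2^2=(\tau+1/\lambda)\sin^2\alpha_- ,
\]
so that $p_1p_2=j$, and
\[
\Delta\equiv\tau D=2a-\lambda-1/\lambda+Y_1^2+2aY_1Y_2+Y_2^2 .
\]
We must prove $|\Delta|\ge4aj$. Since $2(1-j)\ge\sin^2\alpha_++\sin^2\alpha_-$,
\begin{align*}
{\rm Re}\,\Delta-4aj&=2a(1-j)-\lambda\sin^2\alpha_+-\lambda^{-1}\sin^2\alpha_--(\nu_1^2+2a\nu_1\nu_2+\nu_2^2)\\
&\ge-e_1\nu_1^2+e_2\nu_2^2-(\nu_1^2+2a\nu_1\nu_2+\nu_2^2),
\end{align*}
where
\[
e_1=\frac{\lambda-a}{\tau+\lambda}<1,\qquad e_2=\frac{a-1/\lambda}{\tau+1/\lambda}>0 .
\]
Also ${\rm Im}\,\Delta=2(p_1+ap_2)\nu_1+2(ap_1+p_2)\nu_2$. Consequently
\begin{equation}
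|\Delta|^2-16a^2j^2\ge({\rm Im}\,\Delta)^2+8aj({\rm Re}\,\Delta-4aj)
\ge4\big[\Psi-2aj(e_1\nu_1^2-e_2\nu_2^2)\big],
\label{form}
\end{equation}
with
\[
\Psi=(p_1^2+a^2p_2^2)\nu_1^2+(a^2p_1^2+p_2^2)\nu_2^2
+2\big[a(p_1^2+p_2^2)-(a^2-1)j\big]\nu_1\nu_2 .
\]
As a quadratic form in $\nu_1,\nu_2$, $\Psi$ has determinant $2aj(a^2-1)(p_1^2+p_2^2)$ and is positive. This settles the case $e_1\le0$. For $e_1>0$, the bracket in Eq.~(\ref{form}) has a positive $\nu_2^2$ coefficient, and its determinant is $2aj$ times
\[
e_1e_2(p_1-ap_2)^2+e\,(p_1^2+a^2p_2^2)+(a^2-1)\big[(1-e_1)p_1^2+(1+e_1)p_2^2\big].
\]
Here
\[
e=(1-e_1)(1+e_2)-1=\frac{(\tau+a)^2}{\tau^2+(\lambda+1/\lambda)\tau+1}-1,
\]
which is positive by Eq.~(\ref{lambda}). The bracket is again nonnegative, and Eq.~(\ref{bound}) is proved.

The polynomial $z_1z_2D_0=a(z_1+z_2)(1+z_1z_2)$ has no zero on the closed disk $R$. This includes the points where one $z_i$ is $0$ or $\infty$, since the other then has $|\xi|\le a$. By Eq.~(\ref{bound}), the two-form $dk_1\wedge dk_2/D=-dz_1\wedge dz_2/(z_1z_2D)$ has no pole on this disk. Thus $W$ is smooth in the parameters, and
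\begin{equation}
j\,|W(\boldsymbol\eta)|\le W(0).
\label{Wbound}
\end{equation}

\subsection{Exact Representation of the Lindhard Function}

Let $M(A,B)$ be the arithmetic-geometric mean of
\begin{equation}
A=c_1\sqrt{a^2-s_2^2},\qquad B=c_2\sqrt{a^2-s_1^2}.
\end{equation}
We show that {\it for every rotated Fermi surface, and for $j>0$ and $|\eta_1|\ne|\eta_2|$,}
\begin{equation}
L(\boldsymbol\eta)=\frac{\pi^2}{M(A,B)}+W(\boldsymbol\eta)-2\pi\sum_n\ell_n,\qquad\ell_n>0 .
\label{exact}
\end{equation}
{\it There is one term $\ell_n$ for each conjugate pair of non-real hot spots.} The $\ell_n$ are incomplete elliptic integrals, defined below. Counted with multiplicity there are eight complex hot spots, because ${\cal C}$ and $\{D=0\}$ both have degree two in each $z_i$. The sum is empty when all eight are real.

By symmetry we may take $\eta_1>|\eta_2|$, so that $0<A<B$. The remaining set of parameters $(a,m,\boldsymbol\eta)$ is connected. The derivation has four steps.

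a) {\it The polar curve.} With $\theta_i=k_i+\eta_i/2$ and $N_i=a+s_i\sin\theta_i$, one has
$D=2(c_1N_2\cos\theta_1+c_2N_1\cos\theta_2)$. Define new angles by
\[
\cos\phi_i=\frac{\sqrt{a^2-s_i^2}\,\cos\theta_i}{N_i},\qquad
\sin\phi_i=\frac{s_i+a\sin\theta_i}{N_i}.
\]
This is a M\"obius map of $z_i$ which preserves the unit circle, and $d\phi_i=\sqrt{a^2-s_i^2}\,d\theta_i/N_i$. It gives
\begin{equation}
\Omega\equiv\frac{dk_1\wedge dk_2}{D}=\frac{d\phi_1\wedge d\phi_2}{2(A\cos\phi_1+B\cos\phi_2)} .
\end{equation}
The polar curve ${\cal Z}$ of $\Omega$ is a smooth torus, and the residue on it is
\[
du=\pm\frac{d\phi_1}{2\sqrt{B^2-A^2\cos^2\phi_1}} .
\]
The real momenta on ${\cal Z}$ form two ovals, along which $du$ is real. Integrating from one oval to a branch point, and back on the other sheet, shows that they are separated in ${\rm Im}\,u$ by
\begin{equation}
h=\frac1B\,K\Big(\sqrt{1-A^2/B^2}\Big)=\frac{\pi}{2M(A,B)} .
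\end{equation}
Here $K$ is the complete elliptic integral, as a function of its modulus. With the origin of $u$ on an oval, ${\rm Im}\,u$ is defined modulo $2h$, and it is a multiple of $h$ exactly on the two ovals.

b) {\it A closed surface.} Define the holomorphic differential $\varpi$ on ${\cal C}$ by $dk_1\wedge dk_2=dE\wedge\varpi$. It has no zeros, and it is real on $\partial{\cal K}$ and $\partial R$. The two ovals are therefore homologous when both are oriented so that $\varpi>0$. Orient ${\cal K}$ and $R$ accordingly.

The regions ${\cal K}$, $R_1$ and $R_2$ lie on the side $E>m$ of their boundaries, and $R_0$ lies on the side $E<m$. Hence $\int_R\Omega=-W$, while the regularized real part of $\int_{\cal K}\Omega$ is $-L$. For one of the two cylinders, say ${\cal C}^+$ with its complex orientation, $\Sigma=R-{\cal K}+{\cal C}^+$ is a closed surface. A holomorphic two-form vanishes on a complex curve, so
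\[
\lim_{\varepsilon\to0}{\rm Re}\int_\Sigma\frac{dk_1\wedge dk_2}{D-i\varepsilon}=L-W .
\]

We use the residue formula in the following form \cite{Leray}. Let a meromorphic two-form have a simple pole, with residue $du$, on a smooth curve ${\cal Z}$. Let ${\cal T}$ be a three-chain transverse to ${\cal Z}$, whose boundary is a complex curve near each of its intersections with ${\cal Z}$. Then the integral of the form over $\partial{\cal T}$ is $2\pi i\int_{{\cal T}\cap{\cal Z}}du$. This is Stokes' theorem with a thin tube around ${\cal Z}$ removed. It fixes our sign of $du$.

For small $\varepsilon>0$ the curve $D=i\varepsilon$ is smooth and avoids ${\cal K}$ and $R$. It meets $\Sigma$ only in ${\cal C}^+$, and does so transversally. The surface $\Sigma$ is homologous to an integer combination of the spheres $\phi_1=0$ and $\phi_2=\pi/2$. The form vanishes on these spheres, and they meet ${\cal Z}$ only at real momenta. We apply the residue formula to the difference and let $\varepsilon\to0$, carrying the paths along continuously. Periods, and end points that tend to real momenta, change ${\rm Im}\int du$ only by multiples of $h$. The remaining end points are the hot spots $u_n$ in the interior of ${\cal C}^+$, one from each conjugate pair. Define $\ell_n\in(0,h)$ as ${\rm Im}\,u_n$ modulo $h$. We have shown that
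\begin{equation}
L-W+2\pi\sum_n\ell_n=2\pi h\,I,\qquad I\ {\rm an\ integer}.
\label{integer}
\end{equation}

c) {\it The integer is constant.} The functions $L$, $W$ and $h$ are continuous. By Eq.~(\ref{bound}), no hot spot can cross $\partial R$. A hot spot can thus leave ${\cal C}^+$ only through $\partial{\cal K}$, at a tangency. There $\ell_n$ tends to $0$ or to $h$, and we must exclude the second possibility.

Take $v$ in Eq.~(\ref{tangent}) to agree with $u$ on ${\cal Z}$ up to a constant. The pair is non-real for $m>m_c$, with $|{\rm Im}\,v|\simeq\sqrt{(m-m_c)/\gamma}$. On $\partial{\cal K}$ we have $D\simeq2(m-m_c+\gamma v^2)$ and $|\varpi|\simeq2\,dv$. The tangency therefore contributes
\[
-\int\frac{dv}{m-m_c+\gamma v^2}=-\frac{\pi}{\sqrt{\gamma(m-m_c)}}
\]
to the leading singularity of $\partial L/\partial m=-{\rm P}\oint_{\partial{\cal K}}\varpi/D$. So $L$ contains the term $-2\pi\sqrt{(m-m_c)/\gamma}$.

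The left side of Eq.~(\ref{integer}) is independent of $m$ just above $m_c$, so this term must cancel. It cancels if $\ell_n\simeq\sqrt{(m-m_c)/\gamma}$, and it does not if $\ell_n\simeq h-\sqrt{(m-m_c)/\gamma}$. If several tangencies occur together, their terms in $L$ all have the same sign, and the first alternative must hold for each. Thus $\ell_n\to0$, the sum is continuous, and $I$ is constant.

d) {\it The integer equals one.} For $a^2-1<m<a^2$ and $\boldsymbol\eta=0$, the hot spots are $\xi_1=-\xi_2=\pm\sqrt{a^2-m}$. These are eight real, transverse crossings, and they remain so for small $\boldsymbol\eta$. Letting $\boldsymbol\eta\to0$ in Eq.~(\ref{integer}) gives
\[
L(0)-W(0)=\pi^2I/a .
\]
Now let $a\to1$ at fixed $m\in(0,1)$, and then let $m\to0$. The contributions of $R_1$ and $R_2$ vanish in the first limit. That of $R_0$ vanishes in the second, because $1/(y_1+y_2)$ is integrable over the $\boldsymbol\kappa$ plane. For $L(0)$ we use $f_\pm=\cos[(k_1\pm k_2)/2]$ at real momenta. At $a=1$ we have $E=(f_++f_-)^2$ and $E'=(f_+-f_-)^2$, so
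\[
L(0)=\int\frac{2\,df_+df_-}{f_+f_-\sqrt{(1-f_+^2)(1-f_-^2)}},
\]
taken over $0<f_\pm<1$ with $|f_+-f_-|<\sqrt m<f_++f_-$. After rescaling by $\sqrt m$, the limit is
\[
8\int_0^1d\beta\int_1^\infty\frac{d\alpha}{\alpha^2-\beta^2}=\pi^2 .
\]
Hence $I=1$, which completes the derivation of Eq.~(\ref{exact}).

The first term of Eq.~(\ref{exact}) does not depend on the filling. It is a lattice counterpart of the constant susceptibility of the two-dimensional electron gas below $2k_F$ \cite{Stern}.

\section{Theory of the Spin Fluctuations: Wave Vector Dependence and Nuclear Relaxation}
\label{sec:theory}

\subsection{Wave Vector Dependence for an Electron-Like Fermi Surface}
\label{sec:electron}

Let $\mu<-4t'$. In this subsection we measure ${\bf k}$ from the zone center, and put $w=\xi_1+\xi_2$ and $\sigma=1+\xi_1\xi_2$. On the Fermi sea,
\begin{equation}
w\le\sigma\le2,\qquad 0\le\sigma<aw .
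\label{sea}
\end{equation}
The first inequality is $(1-\xi_1)(1-\xi_2)\ge0$, and the last is $\epsilon_{\bf k}<-4t'$. In particular $w$ is bounded away from zero there. We may therefore differentiate
\[
\chi_0({\bf Q}+\boldsymbol\eta)=\frac1{8\pi^2t'}\int_{\rm sea}
\frac{d^2k}{\prod_i[a+\cos(k_i+\eta_i)]-\prod_i(a-\xi_i)}
\]
under the integral sign. At ${\bf Q}$ we have $j=1$, $\nabla j=0$ and $\nabla^2j=-1$, and we find
\begin{equation}
\nabla^2(j\chi_0)\big|_{\bf Q}=\frac1{8\pi^2t'}\int_{\rm sea}d^2k\,
\frac{2a^2(\sigma-w^2)+2aw+w^2+2\sigma-2\sigma^2}{4a^3w^3}.
\end{equation}
By Eq.~(\ref{sea}), $2\sigma^2\le4\sigma<2aw+2\sigma$. The numerator thus exceeds $2a^2w(1-w)$, and
\begin{equation}
\nabla^2(j\chi_0)\big|_{\bf Q}>\frac1{8\pi^2t}\int_{\rm sea}d^2k\,\frac{1-w}{w^2}.
\label{laplace}
\end{equation}

The integrand decreases with $w$ on $(0,2]$. Among regions of given area inside $w>0$, the integral is smallest for the region $w>w_0$. The distribution of $w$ over the zone is $\rho(w)=K(\sqrt{1-w^2/4})/\pi^2$. It is decreasing for $w>0$ and exceeds $\ln(8/w)/\pi^2$. The Luttinger count then gives
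\[
x=2\int_0^{w_0}\rho\,dw>\frac{2w_0}{\pi^2}\Big(1+\ln\frac8{w_0}\Big).
\]
The right side increases with $w_0$ and is above $0.41$ at $w_0=5/9$. So $x\le0.4$ implies $w_0<5/9$. Since $1-w$ changes sign at $w=1$ and $\rho$ is decreasing,
\[
\int_{w_0}^2\rho\,\frac{1-w}{w^2}\,dw\ge\rho(1)\Big(\frac1{w_0}-\frac12-\ln\frac2{w_0}\Big)
>\rho(1)\,(1.3-\ln3.6)>0 .
\]
By square symmetry the Hessian at ${\bf Q}$ is proportional to the unit matrix. We conclude that {\it for every electron-like Fermi surface with $x\le0.4$, the Stoner factor has a strict local minimum at ${\bf Q}$.} The first instability then occurs at another wave vector.

\subsection{Wave Vector Dependence for a Rotated Fermi Surface}

Let $-4t'<\mu\le0$. Step d) above, together with continuity at $\mu=0$, gives $L(0)=\pi^2/a+W(0)$. In physical units,
\begin{equation}
\chi_0({\bf Q})=\frac1{4t}+\frac1{8\pi^2t}\int_R\frac{d^2\kappa}{|\xi_1+\xi_2|}.
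\label{chiQ}
\end{equation}
At other wave vectors we drop the $\ell_n$ from Eq.~(\ref{exact}), which can only increase the right side. The resulting inequality extends to $|\eta_1|=|\eta_2|$ by continuity. We also have
\[
M(A,B)\ge\sqrt{AB}\ge ac_1c_2\ge a\sqrt j .
\]
Combining this with Eq.~(\ref{Wbound}),
\[
jL(\boldsymbol\eta)\le\frac{\pi^2}a\sqrt j+W(0)=L(0)-\frac{\pi^2}a\big(1-\sqrt j\big).
\]
Division by $8\pi^2t'$ gives Eq.~(\ref{main}).

Outside the diamond the Stoner factor is not positive. Hence {\it its absolute maximum is at ${\bf Q}$ and nowhere else.} The critical coupling is $J_c=1/[2\chi_0({\bf Q})]$, and Eq.~(\ref{chiQ}) shows that $J_c<2t$. With $r=1-J/J_c$, the RPA denominator obeys
\begin{equation}
1-J({\bf q})\chi_0({\bf q})\ge r+\frac J{2t}\big(1-\sqrt{j({\bf q})}\big),\qquad j({\bf q})>0 .
\label{stiff}
\end{equation}
The stiffness in this bound depends only on $J/t$. No proximity to the instability has been assumed.

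At $\mu=0$ the hole pocket lies strictly within the region $\xi_1+\xi_2>0$, which is half of the zone. So $\mu=0$ corresponds to electron doping, and every rotated Fermi surface with $x\ge0$ is covered. Together with Sec.~\ref{sec:electron} this gives the criterion: {\it for $0<t'<t/2$, $0\le x\le0.4$ and $\mu\ne-4t'$, the RPA instability is at ${\bf Q}$ if and only if the Fermi surface is rotated.}

The endpoint $\mu=0$ in Eq.~(\ref{main}) cannot be raised. For small $\mu>0$, $D_0$ is positive on ${\cal K}$, and its minimum tends to zero at the four diagonal points. The positive term $2|\nabla E'|^2/D_0^3$ then dominates $\nabla^2_{\eta}(j/D)$, and its integral diverges as $\mu\to0^+$. So ${\bf Q}$ is a local minimum for all sufficiently small $\mu>0$.

Equation (\ref{main}) also constrains the full static susceptibility. Expanding it to first order in $1-j$ gives
\[
\chi^{-1}({\bf q})-\chi^{-1}({\bf Q})\ge
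2(1-j)\Big(J-J_c+\frac{J_c^2}{4t}\Big)+O\big((1-j)^2\big).
\]
Thus $\chi$ itself has a local maximum at ${\bf Q}$ whenever $1-J_c/4t<J/J_c<1$.

\subsection{Temperature Dependence}

For fixed $-4t'<\mu<0$, the maximum of the Stoner factor stays exactly at ${\bf Q}$ at sufficiently low temperature. To see this, write $\chi_0$ at temperature $T$ as the average of its $T=0$ value over chemical potentials $\mu'$, with weight $-f'(\mu')$. Split the weight with a smooth cutoff which equals one near $\mu$ and is supported in $(-4t',0)$.

The inner part has total weight tending to one, and Eq.~(\ref{main}) applies to each $\mu'$ in it. It lowers $j\chi_0$ below its value at ${\bf Q}$ by at least a constant times $|\boldsymbol\eta|^2$ in the diamond. The outer part, with weight $g_T(\mu')$, contributes
\[
\int_0^1d\beta\int\frac{d^2k}{(2\pi)^2}\;
g_T\big(\beta\epsilon_{\bf k}+(1-\beta)\epsilon_{\bf k+q}\big).
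\]
This is even in $\boldsymbol\eta$. It and its first two derivatives are $O(T^{-3}e^{-E_0/T})$ for some $E_0>0$. It therefore cannot displace the maximum.

\subsection{Nuclear Relaxation Rate}

We again take $-4t'<\mu<0$, and evaluate Eq.~(\ref{t1}) with the $T=0$ response
\[
\lim_{\omega\to0}\frac{\chi''}{\omega}=\frac{\Gamma({\bf q})}{[1-J({\bf q})\chi_0({\bf q})]^2},\qquad
\Gamma({\bf q})=\pi\int\frac{d^2k}{(2\pi)^2}\,\delta(\epsilon_{\bf k}-\mu)\,\delta(\epsilon_{\bf k+q}-\mu).
\]
The damping $\Gamma$ is integrable over the zone. Near ${\bf Q}$ the hot spots are transverse, so $\Gamma$ is positive and continuous, and $\chi_0$ is smooth by Eq.~(\ref{exact}). As $J\to J_c$, Eq.~(\ref{stiff}) shows that the denominator is bounded away from zero outside any neighborhood of ${\bf Q}$. Near ${\bf Q}$, the quantity $1-J({\bf q})\chi_0({\bf q})$ lies between two constant multiples of $r+|\boldsymbol\eta|^2$.

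The copper rate therefore grows as $1/r$ and the oxygen rate only as $\ln(1/r)$. The weight on the Kohn ridges stays bounded. These are the forms that follow from the phenomenological susceptibility of Millis, Monien and Pines \cite{MMP}. Here the commensurate form they assumed is derived, for every band in the stated range.

\section{Further Discussion}
\label{sec:discu}

\subsection{Corrections to the Dispersion}

The band (\ref{band}) reproduces both shapes of the Fermi surface, but it is not the full three-band dispersion of Ref.~\cite{Si}. For fixed $-4t'<\mu<0$, commensurability survives any smooth, square-symmetric correction of sufficiently small amplitude. Positive curvature persists, so $\chi_0$ changes by a uniformly small amount on the closed diamond. The Hessian near ${\bf Q}$ also changes continuously, as one sees by using $\epsilon_{\bf k}$ and $\epsilon_{\bf k+q}$ as coordinates at each hot spot. A strict absolute maximum with a negative Hessian, at a point fixed by symmetry, is stable under such changes. We have no bound on how large the correction may be.

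\subsection{Underdoped LaSrCuO}

Since underdoped LaSrCuO has a hole-like Fermi surface \cite{Yoshida}, Eq.~(\ref{main}) also has a negative consequence. No choice of $t'<t/2$ and $J$ in Eqs.~(\ref{band}), (\ref{jq}) and (\ref{rpa}) produces an incommensurate zero-temperature instability for such a surface. A theory of incommensurate order there needs longer range hopping, a different ${\bf q}$ dependence of the interaction, or effects beyond the linear instability in RPA.

\subsection{Limits of the Analysis}

Our statements are exact for the Lindhard function and hence for the RPA. They do not establish the accuracy of the RPA for the microscopic model, and they do not exclude first order transitions. They concern the static enhancement. At moderate $J$ or finite frequency, the neutron line shape also reflects $\Gamma({\bf q})$ and can show incommensurate structure. For an electron-like Fermi surface we have shown that the maximum leaves ${\bf Q}$, but we have not located it.

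\section{Conclusions}
\label{sec:conclu}

For a rotated Fermi surface, the static Lindhard function of the $t$--$t'$ band near ${\bf Q}$ is the sum of a filling-independent term and a regular integral over imaginary momenta, reduced by the Kohn anomalies. When $\mu\le0$, the nearest neighbor exchange falls off quickly enough to outweigh any growth of the first two terms. The Stoner factor is then largest exactly at $(\pi,\pi)$, with a margin set by $J/t$ alone. For an electron-like surface with $x\le0.4$ it has a local minimum there.

The connection between Fermi surface rotation and commensurability proposed in Refs.~\cite{SZLL,Si} thus becomes, for the static enhancement of this band, a necessary and sufficient condition. On the hole doped side its boundary is exactly the van Hove filling.

\end{document}
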